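\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tX}{\tilde X}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sharp time scales for the Gaussian limit of a Brownian particle coupled with an anomalously diffusing environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Brownian particle weakly coupled with a diffusing field is known to stay close to the solution of a linear Volterra equation for times logarithmic in the coupling parameter $\lambda$. We determine how long this approximation lasts, for every diffusion exponent $0<\gamma<1$. For superdiffusive fields, of Riemann--Liouville or of L\'evy type, we give a necessary and sufficient condition: the critical time is an explicit power of $\lambda$, with a logarithmic correction at two values of $\gamma$. For the diffusive field the approximation holds up to time $T$ if and only if $\log T=o(\lambda^{-4/3})$. For subdiffusive fields it is destroyed by an instability at time $\tau_*\lambda^{-1/(1-\gamma)}|\log\lambda|^{\gamma/(1-\gamma)}$, and we compute $\tau_*$.
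\end{abstract}

\section{Introduction}

In \cite{BBPS}, Bertini, Butt\`a, Presutti and Saada modelled an interface as a Brownian particle which is driven by a diffusive field and releases latent heat into it. Ottobre \cite{O} studied the same system with anomalously diffusing fields. After rescaling, all these models take the form (see \cite[Section 2]{O})
\begin{equation}\label{system}
X_t=b_t+\int_0^t\langle\varphi^{(\lambda)}_{X_s},h_s\rangle\,ds,\qquad
h_t=-\int_0^t\rho_{t-s}\varphi^{(\lambda)}_{X_s}\,dX_s .
\end{equation}
Here $b$ is a standard Brownian motion, the last integral is an It\^o integral in $L^2(\R)$, and $\varphi^{(\lambda)}_z(x)=\lambda^{-1}\varphi(\lambda^{-1}x-z)$, with $\varphi$ a probability density in the Schwartz class. The kernel $\rho_t(x)=t^{-\gamma}\varrho(x/t^\gamma)$ acts by convolution. It is one of the following probability densities.
\begin{itemize}
\item[(R)] The Riemann--Liouville kernel, whose Laplace transform in $t$ is $\frac12\mu^{\gamma-1}e^{-|x|\mu^\gamma}$, with $0<\gamma<1$ and $\gamma\ne\frac12$.
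\item[(L)] The L\'evy kernel, whose Fourier transform in $x$ is $\exp(-\frac t2|k|^{1/\gamma})$, with $\frac12\le\gamma<1$. For $\gamma=\frac12$ this is the heat kernel of \cite{BBPS}.
\end{itemize}
Let $K(t)=\rho_t(0)$, and let $\xi$ and the Green function $F$ solve
\[
\xi+K*\xi=b,\qquad F+K*F=1,
\]
where $*$ is convolution in time. Thus $\xi_t=\int_0^tF(t-s)\,db_s$. We call a family of times $T_\lambda\ge1$ \emph{admissible} if
\begin{equation}\label{adm}
\lim_{\lambda\to0}E\sup_{t\le T_\lambda}|X_t-\xi_t|^N=0
\end{equation}
for every $N\ge1$.

For $\gamma=\frac12$, (\ref{adm}) is proved in \cite{BBPS} with $T_\lambda=\tau|\log\lambda|$. The main theorem of \cite{O} gives (\ref{adm}) with
\[
T_\lambda=\tau|\log\lambda|^{\frac1{(n+1)(1-\gamma)}},\qquad \gamma<\frac n{n+1}.
\]
In both results $\tau>0$ depends on $N$. We know of no later improvement. The logarithm comes from the Gronwall Lemma, which does not see the restoring effect of the field. The purpose of this paper is to find the true range of validity of (\ref{adm}).

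For $\gamma>\frac12$ define $T_*$ by the following table, where $\gamma_0=2-\sqrt{3/2}\approx0.775$.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c}
\text{kernel}&\text{range}&T_*\\ \hline
\text{(R)}&\frac12<\gamma<\frac34&\lambda^{-\frac1{1-\gamma}}\\
&\gamma=\frac34&\lambda^{-4}|\log\lambda|^{-2}\\
&\frac34<\gamma<1&\lambda^{-\frac2{2\gamma-1}}\\ \hline
\text{(L)}&\frac12<\gamma<\frac23&\lambda^{-\frac4{2\gamma-1}}\\
&\gamma=\frac23&\lambda^{-12}|\log\lambda|^{-3}\\
&\frac23<\gamma\le\gamma_0&\lambda^{-\frac{2(2-\gamma)}{\gamma(2\gamma-1)}}\\
&\gamma_0\le\gamma<1&\lambda^{-\frac{2(1-\gamma)}{\gamma(4\gamma-3)}}
\end{array}
\]
Let $\psi(z)=\int\varphi(y+z)\varphi(y)\,dy$, an even probability density in the Schwartz class. For $\gamma<\frac12$, let $\bar\psi$ be the mean of $\psi$ under the centered Gaussian law of variance $2\int_0^\infty F^2$, and set
\begin{equation}\label{Tsub}
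\beta=\frac{\bar\psi}{\Gamma(2-2\gamma)},\qquad
T_*=(\beta\lambda)^{-\frac1{1-\gamma}}\Big(\frac{1-2\gamma}{2\gamma}\,|\log\lambda|\Big)^{\frac\gamma{1-\gamma}} .
\end{equation}

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] For $\frac12<\gamma<1$, $T_\lambda$ is admissible if and only if $T_\lambda=o(T_*)$.
\item[(ii)] For $\gamma=\frac12$, $T_\lambda$ is admissible if and only if $\log T_\lambda=o(\lambda^{-4/3})$.
\item[(iii)] For $0<\gamma<\frac12$, $T_\lambda$ is admissible if $\limsup T_\lambda/T_*<1$, and is not admissible if $\limsup T_\lambda/T_*>1$.
\end{enumerate}
In each of the negative statements, $\sup_{t\le T_\lambda}|X_t-\xi_t|$ does not even tend to zero in probability.
\end{theorem}

We do not describe the window $T_\lambda\sim T_*$ in (iii), nor the motion after the approximation has failed.

The mechanisms are as follows. For $\gamma>\frac12$ small errors accumulate until they are of order one. For $\gamma=\frac12$ the approximation is broken by a rare large increment of $b$. For $\gamma<\frac12$ the cusp of $\varrho$ at the origin turns the It\^o correction into a long range repulsion from the past positions, which eventually overcomes the restoring force. In particular, the two superdiffusive models, which are treated together in \cite{O}, have different critical times.

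The proof starts by eliminating the field. This leaves a self-interacting diffusion similar to those of \cite{DR}; see \cite{BDG} for nonlinear memory equations obtained from related particle--field models. We then study the response of the solution to Cameron--Martin shifts of $b$. Deducing concentration from such bounds is a standard idea, see e.g.\ \cite{R}. Here the work lies in obtaining them on the critical time interval, together with matching lower bounds.

Section \ref{sec:not} fixes the notation and splits Theorem \ref{main} into Theorems \ref{super} and \ref{sub}. Section \ref{sec:lem} collects the estimates, and the two theorems are proved in Sections \ref{sec:super} and \ref{sec:sub}. The field is eliminated in Appendix \ref{app}.

\section{Notation and Results}\label{sec:not}

We write $\|\cdot\|_N$ for the norm of $L^N(P)$ and $|\cdot|_p$ for Lebesgue norms in time. Let $\cE(T)=\sup_{t\le T}|X_t-\xi_t|$.

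\begin{theorem}\label{super}
Let $\gamma\ge\frac12$. Put $T=\eta T_*$ if $\gamma>\frac12$, and $T=\exp(\eta\lambda^{-4/3})$ if $\gamma=\frac12$. There are $c,C_N>0$ such that, for all sufficiently small $\eta>0$ and all $N\ge2$,
\[
c\,\eta^\theta\le\liminf_{\lambda\to0}\|\cE(T)\|_N\le\limsup_{\lambda\to0}\|\cE(T)\|_N\le C_N\eta^\theta .
\]
In case (R), $\theta=\max(1-\gamma,\gamma-\frac12)$. In case (L), $\theta=\frac32$ for $\gamma=\frac12$, $\theta=\gamma-\frac12$ for $\frac12<\gamma<\gamma_0$, and $\theta=2\gamma-\frac32$ for $\gamma\ge\gamma_0$.
\end{theorem}

\begin{theorem}\label{sub}
Let $\gamma<\frac12$ and $T=\tau T_*$. If $\tau<1$, then $\|\cE(T)\|_N\to0$ for all $N$. If $\tau>1$, there is no sequence $\lambda\to0$ along which $\cE(T)\to0$ in probability.
\end{theorem}

Theorem \ref{main} follows, by the monotonicity of $\cE$ and the Paley--Zygmund inequality.

From now on $T$ is as in one of these two theorems, $\eta\le1$ or $\tau$ is fixed, and $\lambda$ is sufficiently small. Constants $c,C>0$ may depend on $\gamma,\varphi,N,\tau$. They do not depend on $\lambda$, on the $\eta$ of Theorem \ref{super}, or on a moment exponent denoted by $q$. Paths and Green functions are zero at negative times. We put $\Delta_rx_t=x_t-x_{t-r}$, $\langle z\rangle=(1+|z|^2)^{1/2}$, and
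\[
\delta=\lambda^{1/\gamma},\qquad \vartheta(r)=r\wedge r^\gamma,\qquad \omega(r)^2=\int_0^r(1+t)^{2\gamma-2}dt,
\]
\[
m(r)=\lambda(r\vee\delta)^{-2\gamma}\ \text{ in case (R)},\qquad m(r)=\lambda^2(r\vee\delta)^{-3\gamma}\ \text{ in case (L)}.
\]

In case (R), $\varrho(x)=\frac12M(|x|)$, where $M$ is the Mainardi function. It is entire and decays rapidly on $\R_+$ with all its derivatives \cite{M}. Its power series gives
\[
c_1:=\varrho'(0+)=-\frac1{2\Gamma(1-2\gamma)}\ne0 .
\]
In case (L), $\varrho$ is smooth and $\varrho''(0)<0$. In both cases $\int|x|\varrho<\infty$, and $\varrho^{(k)}$ and $x\varrho^{(k+1)}$ are bounded on $\R\setminus\{0\}$; for (L) this follows by Fourier inversion. By \cite[Section 5]{O}, $F$ is decreasing and
\begin{equation}\label{Fas}
F(t)\asymp(1+t)^{\gamma-1},\qquad \lim_{t\to\infty}t^{1-\gamma}F(t)=2/\Gamma(\gamma)\ \text{ in case (R)}.
\end{equation}

Define
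\[
G_r(z)=\int\psi(z-y)\rho_r(\lambda y)\,dy,\qquad H_r(z)=\int_0^zG_r,\qquad K_\lambda(r)=G_r(0),
\]
\[
V_r(z)=\partial_r[H_r(z)-zK_\lambda(r)],\qquad n(t,r,z)=V_r(z)-\tfrac12\one_{r\le t}\,G_r'(z).
\]
Primes on these functions denote derivatives in $z$. Note that $G_r$ is even and $n$ is odd in $z$. Let $F_\lambda$ solve $F_\lambda+K_\lambda*F_\lambda=1$. Let $\zeta_t=\int_0^tF_\lambda(t-s)\,db_s$, which is defined for every continuous path by integration by parts. We show in Appendix \ref{app} that $X$ is the pathwise unique solution of
\begin{equation}\label{closed}
X=\zeta+F_\lambda*\cN(X),\qquad \cN_t(x)=\int_0^\infty n(t,r,\Delta_rx_t)\,dr,
\end{equation}
and that $\sup_{t\le T}|X_t-b_t|\le C\lambda^{-2}T^2$.

For $g\in L^2(0,T)$ put $b^g=b+\int_0^\cdot g$. Let $\nabla$ be the Malliavin derivative. We use two classical Gaussian inequalities \cite{P,Mau}. If $\Phi\in\mathbb D^{1,q}$ is centered and $q\ge2$, then
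\begin{equation}\label{poinc}
\|\Phi\|_q\le C\sqrt q\,\big\||\nabla\Phi|_2\big\|_q .
\end{equation}
This applies to functionals which are Lipschitz in $g$ under the shifts $b^g$. If $b^g\notin\mathcal B'$ whenever $b\in\mathcal B$ and $|g|_2\le d$, then
\begin{equation}\label{conc}
P(\mathcal B)P(\mathcal B')\le e^{-d^2/4}.
\end{equation}

An event is \emph{negligible} if its probability is $O((\lambda/T)^k)$ for every $k$. Set
\[
L=|\log\lambda|\sqrt{\log T},\qquad L_r=L\,\omega(r)\,(1\vee\delta/r)^{1/4}.
\]
If a continuous process satisfies $\|\Delta_rZ_t\|_q\le C\sqrt q\,\omega(r)$ for all $q\ge2$, then outside a negligible event
\begin{equation}\label{modulus}
|\Delta_rZ_t|\le L_r/2\qquad\text{for all }t\le T,\ r>0 .
\end{equation}
Indeed, take a union bound over the pairs of points of a grid of mesh $\delta$, and use Kolmogorov's estimate for the $\frac14$-H\"older norm on each cell. The exceptional probability is at most $C(T/\delta)^2e^{-cL^2}$.

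\section{Technical Lemmata}\label{sec:lem}

\begin{lemma}\label{kernel}
Let $0\le i\le k$, with $i\le1$ in case (R). Uniformly in $z$,
\begin{gather}
|G_r^{(k)}|+r|\partial_rG_r^{(k)}|\le C_k\lambda^i(r\vee\delta)^{-(i+1)\gamma},\label{G1}\\
|H_r|\le\lambda^{-1},\qquad|\partial_rH_r|+|\partial_rG_r|\le C\lambda^{-2}r^{\gamma-1}.\label{G2}
\end{gather}
In case (R),
\begin{equation}\label{cusp}
G_r''=2c_1\lambda r^{-2\gamma}\psi+Q_r,\qquad|Q_r^{(k)}|+r|\partial_rQ_r|\le C_k\lambda^2r^{-3\gamma}.
\end{equation}
In case (L),
\begin{equation}\label{smooth}
\partial_rG_r''(z)=-3\gamma\lambda^2r^{-3\gamma-1}\big[\varrho''(0)+O(\lambda r^{-\gamma}\langle z\rangle)\big].
\end{equation}
\end{lemma}

\begin{proof}
With $s=\lambda r^{-\gamma}$ we have
\[
G_r(z)=\lambda^{-1}\int\varrho(y)\psi(z-y/s)\,dy=r^{-\gamma}\int\psi(y)\varrho(s(z-y))\,dy .
\]
The first formula and $\int|y|\varrho<\infty$ give (\ref{G2}), and also (\ref{G1}) for $r\le\delta$. The second formula holds for $r\partial_rG_r$ as well, with $-\gamma(x\varrho)'$ in place of $\varrho$. Putting $i$ derivatives on $\varrho$ and the others on $\psi$ gives (\ref{G1}) for $r\ge\delta$. Putting two derivatives on $\varrho$ gives (\ref{smooth}) and (\ref{cusp}), since in case (R) the distribution $\varrho''$ has an atom of mass $2c_1$ at zero.
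\end{proof}

\begin{lemma}\label{green}
Let $\epsilon_0=\lambda^{1\wedge(1/\gamma-1)}$. Then $F_\lambda=(1+O(\epsilon_0))F$ uniformly on $\R_+$, and
\begin{gather}
|\dot F_\lambda(t)|\le C(t^{-\gamma}\wedge t^{\gamma-2}),\qquad|\Delta_rF_\lambda|_1\le C\vartheta(r),\qquad|\Delta_rF_\lambda|_2\le C\omega(r),\label{F1}\\
|F_\lambda^\#(ik)|\asymp(|k|+|k|^\gamma)^{-1},\label{F2}
\end{gather}
where $\#$ denotes the Laplace transform. In case (L) with $\gamma>\frac34$,
\begin{equation}\label{linear}
c\,\epsilon_0T^{2\gamma-3/2}\le\|\zeta_T-\xi_T\|_2,\qquad\big\|\sup_{t\le T}|\zeta_t-\xi_t|\big\|_N\le C\epsilon_0T^{2\gamma-3/2}.
\end{equation}
In all other cases $\|\sup_{t\le T}|\zeta_t-\xi_t|\|_N\to0$.
\end{lemma}

\begin{proof}
We work in a sector $|\arg\mu|\le\theta_0$, with $\theta_0>\pi/2$ and $\theta_0\max(\gamma,1-\gamma)<\pi/2$. Since $K^\#$ is a positive multiple of $\mu^{\gamma-1}$, we have $|1+K^\#|\asymp1+|\mu|^{\gamma-1}$ there. In cases (R) and (L) respectively, $e=K^\#-K_\lambda^\#$ is the analytic function
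\[
\frac{\mu^{\gamma-1}}2\int\psi(y)\big(1-\exp(-\lambda|y|\mu^\gamma)\big)dy,\qquad
\frac1{2\pi}\int\frac{1-\hat\psi(\lambda k)}{\mu+\frac12|k|^{1/\gamma}}\,dk .
\]
In case (R), $|e|\le C|\mu|^{\gamma-1}(1\wedge\lambda|\mu|^\gamma)$. In case (L), $0\le1-\hat\psi(k)\le C(1\wedge k^2)$ gives $|e|\le C\epsilon_0$, and the region $|k|\ge1/\lambda$ gives $e\ge c\epsilon_0$ for $0<\mu\le1$. In both cases $|e|\le C\epsilon_0|1+K^\#|$. Hence $|1+K_\lambda^\#|\asymp|1+K^\#|$, and (\ref{F2}) follows.

The function $J=F_\lambda-F$ has transform
\[
J^\#=\frac{e}{\mu(1+K^\#)(1+K_\lambda^\#)},\qquad|J^\#|\le C\epsilon_0\big(|\mu|^{-1}\wedge|\mu|^{\varkappa-1}\big),
\]
with $\varkappa=1$ in case (R) and $\varkappa=2-2\gamma$ in case (L). We invert along the boundary rays of the sector, joined by an arc of radius $1/t$. This gives
\[
|J(t)|+t|\dot J(t)|\le C\epsilon_0(1+t)^{-\varkappa}.
\]
As $\varkappa\ge1-\gamma$, the first assertion follows from (\ref{Fas}). The same inversion, applied to $\mu F_\lambda^\#-1=O(|\mu|^{\gamma-1})$ and to $F_\lambda^\#=O(|\mu|^{-\gamma})$, bounds $\dot F_\lambda$. The rest of (\ref{F1}) follows from bounded variation for $r\le1$, and by splitting the integrals at $t=2r$ for $r\ge1$.

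The same splitting gives $|\Delta_rJ|_2^2\le C\epsilon_0^2\int_0^r(1+t)^{-2\varkappa}dt$ for all $r$. By Gaussian chaining, $\|\sup|\zeta-\xi|\|_N$ is at most $C\epsilon_0\sqrt{\log T}$ if $\varkappa>\frac12$, $C\epsilon_0\log T$ if $\varkappa=\frac12$, and $C\epsilon_0T^{1/2-\varkappa}$ if $\varkappa<\frac12$. The first two bounds tend to zero.

For the lower bound in (\ref{linear}) take $\mu=B/T$. Then $J^\#(\mu)\ge c\epsilon_0(T/B)^{2\gamma-1}$, while the times $t>T$ contribute at most $C\epsilon_0T^{2\gamma-1}e^{-B}$. Fixing $B$ large gives $\int_0^T|J|\ge c\epsilon_0T^{2\gamma-1}$. We conclude by the Cauchy--Schwarz inequality.
\end{proof}

We now truncate the nonlinearity. Since $V_r$ is odd, $V_r'(0)=0$ and $V_r'''=\partial_rG_r''$, we have $|V_r^{(k)}(z)|\le C|z|^{3-k}m(r)/r$ for $k\le3$. Fix an odd $\chi_*\in C_c^\infty(\R)$ equal to the identity on $[-1,1]$. Let $\tilde V_r(z)=V_r(L_r\chi_*(z/L_r))$, and define $\tilde n$ and $\tilde\cN$ with $\tilde V$ in place of $V$. Then
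\begin{gather}
|\tilde V_r^{(k)}(z)|\le C(|z|\wedge L_r)^{3-k}m(r)/r,\qquad k\le2,\label{Vbound}\\
|\tilde n'(t,r,z)|\le\bar p(r):=Cm(r)\big(L_r^2/r+\one_{r\le T}\big),\qquad t\le T.\label{pbar}
\end{gather}
For a kernel $p(t,r)$, taken to be zero for $t\notin[0,T]$, define an operator on $L^2(0,T)$ by
\[
A_pg(t)=\int_0^\infty p(t,r)\,(\Delta_rF_\lambda*g)(t)\,dr .
\]
By Young's inequality its adjoint satisfies
\begin{equation}\label{young}
|A_p^*\phi|_2\le C\int_0^\infty\vartheta(r)\,|\phi\,p(\cdot,r)|_2\,dr .
\end{equation}
For random $p$, deterministic $\phi$ and $q\ge2$, Minkowski's inequality then gives
\begin{equation}\label{mink}
\big\||A_p^*\phi|_2\big\|_q\le C|\phi|_2\int_0^\infty\vartheta(r)\sup_t\|p(t,r)\|_q\,dr .
\end{equation}

\begin{lemma}\label{trunc}
For every continuous path $b$ the equations
\[
\tX=\zeta+Y,\qquad Y=F_\lambda*v,\qquad v=\tilde\cN(\tX)
\]
have a unique solution on $[0,T]$. It is an odd, non-anticipating function of $b$. If $|\Delta_r\tX_t|\le L_r$ for all $t,r$ outside a negligible event, then $\|\sup_{t\le T}|X_t-\tX_t|\|_N\to0$. The solution driven by $b^g$ satisfies
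\begin{equation}\label{response}
\tX^g-\tX=F_\lambda*(g+v^g-v),\qquad v^g-v=A_p(g+v^g-v),
\end{equation}
where $p(t,r)=\int_0^1\tilde n'\big(t,r,(1-x)\Delta_r\tX_t+x\Delta_r\tX^g_t\big)dx$.
\end{lemma}

\begin{proof}
The map $\tilde\cN$ is odd, non-anticipating and bounded by a power of $T/\lambda$. It is Lipschitz in the uniform norm because $\bar p\in L^1$. So Picard iteration applies. If $|\Delta_r\tX_t|\le L_r$ for all $t,r$, then $\tX$ solves (\ref{closed}) and equals $X$. The moments of $\sup|X|$ and $\sup|\tX|$ are bounded by powers of $T/\lambda$, so a negligible event contributes $o(1)$. Finally, (\ref{response}) is obtained by subtraction.
\end{proof}

In the rest of this section $\gamma\ge\frac12$. Put $\bar\sigma=\lambda$ in case (R) and $\bar\sigma=\lambda^2\int_\delta^1r^{1-3\gamma}dr$ in case (L). If $|p|\le\bar p$, then (\ref{young}) gives
\[
\|A_p\|_{L^2\to L^2}\le CL^2\bar\sigma+C\int_1^Tr^\gamma m(r)\,dr\le\epsilon,\qquad
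\epsilon:=\begin{cases}C\eta^{1-\gamma}&\text{in case (R)},\\ \lambda^{1/2}&\text{in case (L)}.\end{cases}
\]
In case (R) we used $\lambda T^{1-\gamma}\le\eta^{1-\gamma}$. We take $\eta$ so small that $\epsilon\le\frac13$. Let $A$ be the operator with kernel $\tilde n'(t,r,\Delta_r\tX_t)$.

\begin{lemma}\label{contr}
We have $|v^g-v|_2\le\frac32\epsilon|g|_2$. For deterministic $\phi\in L^2(0,T)$ and $q\ge2$,
\begin{equation}\label{grad}
\nabla\langle\phi,v\rangle=(1-A^*)^{-1}A^*\phi,\qquad\|\langle\phi,v\rangle\|_q\le C\sqrt q\,\big\||A^*\phi|_2\big\|_q .
\end{equation}
In particular $\|\Delta_rY_t\|_q\le C\epsilon\sqrt q\,\omega(r)$. The bound (\ref{modulus}) holds for $\zeta$, $\tX$ and $Y/\epsilon$, and $\|\sup_{t\le T}|X_t-\tX_t|\|_N\to0$.
\end{lemma}

\begin{proof}
By (\ref{response}), $v^g-v=(1-A_p)^{-1}A_pg$, which gives the Lipschitz bound. As $g\to0$, $A_p\to A$ in norm by dominated convergence, which gives the gradient. Since $v$ is odd in $b$, it is centered and (\ref{poinc}) applies. Finally $\Delta_rY_t=\langle\phi,v\rangle$ with $\phi=\Delta_rF_\lambda(t-\cdot)$, and $|\phi|_2\le C\omega(r)$.
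\end{proof}

The next lemma improves (\ref{mink}) by the almost orthogonality of dyadic scales, as in Littlewood--Paley theory.

\begin{lemma}\label{dyadic}
Let $q\ge2$ and let $p$ vanish unless $1\le r\le T$. Suppose that for $R=1,2,4,\dots$, all $u$ and all deterministic $g\ge0$,
\[
\Big\|\int_R^{2R}g(r)\big(|p(u,r)|+|p(u+r,r)|\big)dr\Big\|_q\le\alpha_RR^{-1/2}|g|_2 .
\]
Then $\big\||A_p^*\phi|_2\big\|_q\le C|\phi|_2\big(\sum_{R\le T}R^{2\gamma}\alpha_R^2\big)^{1/2}$.
\end{lemma}

\begin{proof}
For $u\in\R$ set
\[
W_R(u)=\int_R^{2R}\!\!\int_u^{u+r}\phi(t)p(t,r)\,dt\,dr,\qquad S_R=|\dot W_R|_2+R^{-1}|W_R|_2 .
\]
Then $\dot W_R(u)=\int_R^{2R}[\phi(u+r)p(u+r,r)-\phi(u)p(u,r)]\,dr$, so that
\[
A_p^*\phi(s)=-\sum_R\int F_\lambda(u-s)\dot W_R(u)\,du .
\]
The hypothesis, with $g=\one_{[R,2R]}$ and with $g=|\phi(u+\cdot)|\one_{[R,2R]}$, gives $\|S_R\|_q\le C\alpha_R|\phi|_2$. By (\ref{F2}), the $L^2$ norm of the $R$-th term on the frequencies $|k|\in[1/R',2/R']$, $R'\in2^{\mathbb Z}$, is at most
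\[
CR^\gamma S_R\min\{(R'/R)^\gamma,(R/R')^{1-\gamma}\}.
\]
Young's inequality for sequences gives $|A_p^*\phi|_2^2\le C\sum_RR^{2\gamma}S_R^2$. Now take $L^{q/2}$ norms.
\end{proof}

The last lemma is an occupation time estimate, proved by the method of local nondeterminism \cite{B}.

\begin{lemma}\label{occup}
Let $\gamma>\frac12$, let $Z$ be $\zeta$ or $\tX$, and let $u\in[0,T]$, $R\ge1$. For deterministic $g\ge0$ and either choice of sign,
\[
\Big\|\int_R^{2R}g(r)\langle Z_{u\pm r}-Z_u\rangle^{-4}\one_{u\pm r\in[0,T]}\,dr\Big\|_N\le CR^{1-\gamma}|g|_2 .
\]
\end{lemma}

\begin{proof}
We may take $N$ an integer. Consider $j\le N$ disjoint intervals $(s_i,t_i)\subset[0,T]$, in increasing order. The corresponding increments of $\tX$ are $\int\phi_i\,(db+v\,dt)$, with $\phi_i=F_\lambda(t_i-\cdot)-F_\lambda(s_i-\cdot)$. On $(s_i,t_i)$ we have $\phi_i=F_\lambda(t_i-\cdot)$, while the earlier functions vanish. So their Gram determinant is at least $c\prod\omega(t_i-s_i)^2$.

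Let $(e_i)$ be an orthonormal basis of their span, and condition on the noise orthogonal to it. By Lemma \ref{contr}, the vector $(\int e_i(db+v\,dt))_i$ is the image of a standard Gaussian vector under the identity plus a $\frac12$-Lipschitz map. Its density is therefore at most $2^j$. Hence the increments have a joint density bounded by $C\prod\omega(t_i-s_i)^{-1}$. The same holds for $\zeta$.

For $0=r_0<r_1<\dots<r_N$ we have
\[
\prod_i\langle Z_{u\pm r_i}-Z_u\rangle^{-4}\le C\prod_i\langle Z_{u\pm r_i}-Z_{u\pm r_{i-1}}\rangle^{-2}.
\]
Drop the factors with $r_i-r_{i-1}<1$ and apply the density bound to the others. The expectation is at most $C\prod(1+r_i-r_{i-1})^{1/2-\gamma}$. Now expand the $N$-th moment and integrate in $r_N,\dots,r_1$. By the Cauchy--Schwarz inequality each integration gives a factor $CR^{1-\gamma}|g|_2$.
\end{proof}

\section{Proof of Theorem \ref{super}}\label{sec:super}

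By Lemma \ref{contr} we may replace $X-\xi$ by $Y+(\zeta-\xi)$. In Steps 1--4 we take $\gamma>\frac12$ and set
\[
\sigma^2=\lambda^2\int_1^Tr^{2-4\gamma}dr\ \text{ in case (R)},\qquad
\sigma^2=\lambda^4\int_\delta^1r^{3-6\gamma}dr\ \text{ in case (L)}.
\]
We shall prove
\begin{equation}\label{goal}
\big\|\sup_{t\le T}|Y_t|\big\|_N\le C\sigma T^{\gamma-1/2},\qquad\|Y_T\|_2\ge c\,\sigma T^{\gamma-1/2}.
\end{equation}

This suffices. In case (R), and in case (L) with $\gamma<\gamma_0$, the table gives $\sigma T^{\gamma-1/2}\asymp\eta^\theta$, and $\zeta-\xi$ contributes $o(1)$ by Lemma \ref{green}. In case (L) with $\gamma\ge\gamma_0$, the bounds (\ref{linear}) are of order $\eta^\theta$. There $\sigma T^{\gamma-1/2}\le C\eta^{\gamma-1/2}$, which is much smaller for small $\eta$. The value $\gamma_0$ is the root of $2\gamma^2-8\gamma+5$ at which the last two entries of the table agree.

\medskip\noindent\textit{Step 1: the upper bound.}
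Direct integration gives
\begin{equation}\label{ints}
\int_0^\infty\vartheta\, m\,\frac{\omega^2}r\,dr+\int_0^1\vartheta\, m\,dr+\int_1^\infty\vartheta\,\omega\,\lambda^2r^{-3\gamma}dr\le C\bar\sigma .
\end{equation}
In case (R), separate from the kernel of $A$ the \emph{cusp term}
\[
-c_1\lambda r^{-2\gamma}\psi(\Delta_r\tX_t)\one_{1\le r\le t}
\]
provided by (\ref{cusp}). By Lemma \ref{occup}, it satisfies the hypothesis of Lemma \ref{dyadic} in $L^N$, with $R^\gamma\alpha_R=C\lambda R^{3/2-2\gamma}$. It thus contributes at most $C\sigma|\phi|_2$ to $\||A^*\phi|_2\|_N$. The rest of the kernel, and the whole kernel in case (L), contributes at most $C\bar\sigma|\phi|_2$, by Lemma \ref{kernel}, (\ref{Vbound}), (\ref{mink}) and (\ref{ints}). Hence
\begin{equation}\label{Abound}
\big\||A^*\phi|_2\big\|_N\le C(\sigma+\bar\sigma)|\phi|_2 .
\end{equation}
Except in case (L) with $\gamma=\frac23$, we have $\bar\sigma\le C\sigma$. Then (\ref{grad}) gives $\|\Delta_rY_t\|_N\le C\sigma r^{\gamma-1/2}$ for all $N$. By Kolmogorov's estimate, for every interval $I\subset[0,T]$,
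\begin{equation}\label{osc}
\big\|\sup_{s,t\in I}|Y_t-Y_s|\big\|_N\le C\sigma|I|^{\gamma-1/2}.
\end{equation}
This contains the upper bound in (\ref{goal}).

\medskip\noindent\textit{Step 2: the upper bound in case (L) with $\gamma=\frac23$.}
Here $\sigma\asymp\lambda^2|\log\lambda|^{1/2}$ and $\bar\sigma\asymp\lambda^2|\log\lambda|$. Let $\phi=F_\lambda(t_2-\cdot)-F_\lambda(t_1-\cdot)$ with $t_1,t_2\in[0,T]$. We claim that
\begin{equation}\label{twothirds}
\big\||A^*\phi|_2\big\|_N\le C\sigma|\phi|_2+C\bar\sigma .
\end{equation}
The range $r\ge1$ contributes $C\lambda^2|\phi|_2$. Put $d_r=\frac12\partial_rG_r''(0)$, so that $|d_r|\le Cm(r)/r$. For $r\le1$ write the kernel as $p_1+p_2+p_3$, where
\[
p_1=rd_r-\tfrac12G_r''(0),\qquad p_2=d_r\big((\Delta_rb_t)^2-r\big)\one_{t\ge1}.
\]
By (\ref{F1}) and Lemma \ref{contr}, $\|\Delta_r(\tX-b)_t\|_{2N}\le C\sqrt r\,(r^{1/6}+\epsilon)$. Taylor's formula and (\ref{G1}) then give $\|p_3\|_N\le Cm(r)(r^{1/6}+\epsilon+\one_{t\le1})$. As $\phi$ is bounded, (\ref{young}) shows that $p_3$ contributes at most $C\lambda^2|\phi|_2+C\bar\sigma$.

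For $i=1,2$ we have
\[
A_{p_i}^*\phi(s)=\int_{[0,\infty)}W_i(s+y)\,dF_\lambda(y),\qquad W_i(u)=\int_0^1\!\!\int_u^{u+r}\phi(t)p_i(t,r)\,dt\,dr .
\]
The measure $dF_\lambda$ includes the unit atom at zero. It has bounded variation and total mass zero. Since $p_1$ does not depend on $t$,
\[
|A^*_{p_1}\phi|_2\le C\bar\sigma\int_0^\infty|\dot F_\lambda(y)|\,|\phi(\cdot+y)-\phi|_2\,dy\le C\bar\sigma\int_0^\infty|\dot F_\lambda|\,\omega\le C\bar\sigma .
\]
The covariance of $(\Delta_rb_t)^2$ and $(\Delta_{r'}b_{t'})^2$ is at most $2(r\wedge r')^2$. If $\phi^*$ is the Hardy--Littlewood maximal function of $\phi$, it follows that
\[
EW_2(u)^2\le C\phi^*(u)^2\int_0^1\!\!\int_0^1m(r)m(r')(r\wedge r')^2dr\,dr'\le C\sigma^2\phi^*(u)^2 .
\]
All moments are equivalent in the second Wiener chaos, and $|\phi^*|_2\le C|\phi|_2$. This proves (\ref{twothirds}).

Combining (\ref{twothirds}) with (\ref{Abound}) and (\ref{grad}), we get for $r\le T$
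\[
\|\Delta_rY_t\|_N\le C\sigma r^{1/6}+C\bar\sigma(1\wedge r^{1/6})\le C\sigma T^{1/12}r^{1/12}.
\]
Kolmogorov's estimate gives the upper bound in (\ref{goal}).

\medskip\noindent\textit{Step 3: reduction to a functional of $\zeta$.}
Let $\phi=F_\lambda(T-\cdot)$ and $\Psi=\langle\phi,\cN(\zeta)\rangle$. Then $\Psi$ is centered and $\nabla\Psi=A_0^*\phi$, where $A_0$ has kernel $n'(t,r,\Delta_r\zeta_t)$. By (\ref{grad}),
\[
|\nabla(Y_T-\Psi)|_2\le\tfrac32\epsilon|A^*\phi|_2+|(A-A_0)^*\phi|_2 .
\]
We estimate the last term as in Step 1. For the difference of the cusp terms we use
\[
|\psi(z)-\psi(z')|\le C|z-z'|\big(\langle z\rangle^{-4}+\langle z'\rangle^{-4}\big).
\]
By (\ref{osc}), Lemma \ref{occup} and H\"older's inequality, Lemma \ref{dyadic} applies with $R^\gamma\alpha_R=C\sigma\lambda R^{1-\gamma}$. The contribution is at most $C\sigma\lambda T^{1-\gamma}|\phi|_2\le C\epsilon\sigma|\phi|_2$.

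For the other terms we use the mean value theorem and $\|\Delta_rY_t\|_4\le C\epsilon\omega(r)$. We also use that $\tilde V_r'(\Delta_r\zeta_t)=V_r'(\Delta_r\zeta_t)$ outside a negligible event. The difference of the kernels then has $L^2(P)$ norm at most
\[
C\epsilon\big(m\,\omega^2/r+m\one_{r\le1}+\omega\lambda^2r^{-3\gamma}\one_{r\ge1}\big).
\]
By (\ref{mink}), (\ref{ints}) and (\ref{poinc}),
\[
\|Y_T-\Psi\|_2\le C\epsilon(\sigma+\bar\sigma)T^{\gamma-1/2}.
\]
This is an arbitrarily small multiple of $\sigma T^{\gamma-1/2}$ when $\eta$ and $\lambda$ are small. It remains to show that $\|\Psi\|_2\ge c\sigma T^{\gamma-1/2}$.

\medskip\noindent\textit{Step 4: the lower bound.}
We test $\Psi$ against the third Wiener chaos. Let $Dg=\frac d{dt}(g+K_\lambda*g)$, so that $F_\lambda*Dg=g$ when $g(0)=0$. Let $I_3$ be the triple Wiener integral on $[0,T]^3$, and let $\mathbf e_t$ denote evaluation at $t$. For $\Theta\in C_c^\infty((0,T)^3)$, Gaussian integration by parts gives
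\begin{equation}\label{pair}
E\big[\Psi I_3(D^{\otimes3}\Theta)\big]=\int_0^T\!\!\int_0^\infty\phi(t)\,a_3(t,r)\,(\mathbf e_t-\mathbf e_{t-r})^{\otimes3}\Theta\;dr\,dt,
\end{equation}
where $a_3(t,r)=E\,n'''(t,r,\Delta_r\zeta_t)$. For $r\le t$ we have $n'''=\partial_rG_r''-\frac12G_r^{(4)}$, and $\Delta_r\zeta_t$ has variance of order $\omega(r)^2$. Fix a large constant $B$ and distinguish two cases.

(a) In case (L), and in case (R) with $\gamma>\frac34$, take $B\delta\le r\le1/B$. By (\ref{cusp}) or (\ref{smooth}), $E\,\partial_rG_r''(\Delta_r\zeta_t)$ has constant sign and is of order $m(r)/r$. Also $|G_r^{(4)}|\le Cm(r)$. So $a_3$ has constant sign, and $|a_3|\vartheta(r)^3\ge c\,x_r$ with $x_r=r^2m(r)$.

(b) In case (R) with $\gamma\le\frac34$, take $B\le r\le T/4$. By (\ref{cusp}),
\[
a_3=-c_1\lambda r^{-2\gamma}\Big[E\psi''(\Delta_r\zeta_t)+\frac{4\gamma}rE\psi(\Delta_r\zeta_t)+O(\lambda r^{-\gamma})\Big].
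\]
Moving the derivatives onto the Gaussian density shows that $-E\psi''(\Delta_r\zeta_t)\asymp r^{3/2-3\gamma}$. The other two terms are $O(r^{-1/2-\gamma}+\lambda r^{-\gamma})$, hence smaller. So $a_3$ has constant sign, and $|a_3|\vartheta(r)^3\ge c\,x_r$ with $x_r=\lambda r^{3/2-2\gamma}$.

Let $R$ run over the powers of two for which $[R,2R]$ lies in the chosen range. In both cases $\sum_Rx_R^2\asymp\sigma^2$. Fix a nonzero $\chi\ge0$ in $C_c^\infty(1,2)$, and $\chi_0\in C_c^\infty(-1,1)$ with $\chi_0(0)=1$. Put
\[
\Theta_R=\frac{\vartheta(R)^3}R\,\chi\Big(\frac{4t_1}T\Big)\chi_0\Big(\frac{t_1-t_2}R\Big)\chi\Big(\frac{t_1-t_3}R\Big),\qquad\Theta=\sum_Rx_R\Theta_R .
\]
On $\{t,t-r\}^3$ the function $\Theta_R$ can be nonzero only at $(t,t,t-r)$, and only if $R<r<2R$ and $T/4<t<T/2$. There $\phi(t)\asymp T^{\gamma-1}$. Hence (\ref{pair}) has modulus at least $cT^\gamma\sigma^2$.

Let $k_1,k_2,k_3$ be the Fourier variables, $k_0=k_1+k_2+k_3$ and $k'=(k_2,k_3)$. By (\ref{F2}), the symbol of $\vartheta(R)D$ is $O(\langle Rk\rangle)$. Since $R\le T$ and $\hat\chi,\hat\chi_0$ decay rapidly, the Fourier transform of $D^{\otimes3}\Theta_R$ is bounded by
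\[
CT\langle Tk_0\rangle^{-1}R\,\langle Rk'\rangle^{-3}.
\]
For $R\le R'$ the scalar product of two such bounds is at most $CTR/R'$. Thus $\|I_3(D^{\otimes3}\Theta)\|_2\le C\sigma\sqrt T$. The Cauchy--Schwarz inequality now gives $\|\Psi\|_2\ge c\sigma T^{\gamma-1/2}$. This completes the proof of (\ref{goal}).

\medskip\noindent\textit{Step 5: the upper bound for $\gamma=\frac12$.}
By Lemma \ref{green} only $Y$ has to be estimated. Let $q=\log T=\eta\lambda^{-4/3}$ and $\phi=F_\lambda(t-\cdot)$, so that $|\phi|_2\le C\sqrt q$.

The part of the kernel of $A$ coming from $G_r''$ is bounded by $Cm(r)\one_{r\le T}$. Apply (\ref{mink}) for $r\le1$, and Lemma \ref{dyadic} with $\alpha_R=C\lambda^2R^{-1/2}$ for $r\ge1$. This part contributes at most $C\lambda^2q$ to $\||A^*\phi|_2\|_q$.

By (\ref{Vbound}) and (\ref{young}), the part coming from $\tilde V_r'$ contributes at most
\[
C\int_0^\infty\vartheta(r)\frac{m(r)}r\,\|\Xi_r^2\|_q\,dr,\qquad\Xi_r=\big||\phi|^{1/2}\Delta_r\tX\big|_4 .
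\]
We have $E\Xi_r^4\le C\omega(r)^4|\phi|_2^2$. By Lemma \ref{contr} and Young's inequality, $\Xi_r$ is Lipschitz under shifts, with constant $C|\Delta_rF_\lambda|_{4/3}\le C(\vartheta\omega)^{1/2}$. So (\ref{poinc}) gives $\|\Xi_r^2\|_q\le Cq(\omega^2+\vartheta\omega)$, and this part also contributes at most $C\lambda^2q$.

By (\ref{grad}), $\|Y_t\|_q\le C\lambda^2q^{3/2}=C\eta^{3/2}$. A grid of mesh $\delta$ in $[0,T]$ has at most $e^{2q}$ points, so the maximum over the grid obeys the same bound. Outside a negligible event, $Y$ varies by at most $\epsilon L_\delta=o(1)$ on each cell. This proves the upper bound.

\medskip\noindent\textit{Step 6: the lower bound for $\gamma=\frac12$.}
With $d_r$ as in Step 2, Fourier inversion gives
\[
d_r=\frac{\lambda^2}{8\pi}\int k^4e^{-rk^2/2}|\hat\varphi(\lambda k)|^2dk>0,\qquad d_r\asymp\lambda^2\ \text{ on }[1,2].
\]
By (\ref{G1}), $V_r(z)=\frac13d_rz^3+O(\lambda^4(r\vee\delta)^{-5/2}|z|^5/r)$ and $|G_r'(z)|\le Cm(r)|z|$. Use (\ref{modulus}) for $\zeta$ and $Y/\epsilon$, together with (\ref{pbar}). Outside a negligible event, uniformly in $t\le T$,
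\[
\Big|v_t-\frac13\int_0^\infty d_r(\Delta_r\zeta_t)^3dr\Big|\le C|\log\lambda|\,(\epsilon\lambda^2L^3+\lambda^2L+\lambda^4L^5)=o(1).
\]
Fix a nonzero $\chi\ge0$ in $C_c^\infty(0,1)$. For integers $0\le k\le T-1$ put
\[
Z_k=\frac13\int\chi(t-k)\int_0^\infty d_r(\Delta_r\zeta_t)^3dr\,dt .
\]
We have $v=DY$. Moreover $|D^*\chi|_{L^1(\R)}\le C$, because $K_\lambda\le Cr^{-1/2}$ and $|\dot K_\lambda|\le Cr^{-3/2}$. Hence, outside a negligible event,
\[
\max_k|Z_k|\le C\sup_{t\le T}|Y_t|+o(1).
\]

Condition on $b$ up to time $k$ and on its bridge over $[k,k+1]$. Then $Z_k$ is a cubic polynomial in $b_{k+1}-b_k$. Since $d_r$ and $F_\lambda$ are positive, its leading coefficient is at least $c\lambda^2$. A monic cubic has modulus at least $(x/12)^3$ on half of $[0,x]$: remove the intervals of radius $x/12$ around the real parts of its roots. Taking $x=\sqrt{\log T}$, we see that $|Z_k|\ge c\eta^{3/2}$ with conditional probability at least $cT^{-1/2}$.

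The variable $Z_k$ is determined by $b$ up to time $k+1$. So the probability that this happens for no $k$ is at most $(1-cT^{-1/2})^{T-1}$, which tends to zero. Theorem \ref{super} is proved.\qed

\section{Proof of Theorem \ref{sub}}\label{sec:sub}

Define a time unit $\ell$ by $\beta\lambda T_*^{1-2\gamma}\ell^\gamma=1$, and put
\[
\Lambda=\frac{T_*}\ell=\frac{1-2\gamma}{2\gamma}|\log\lambda|,\qquad\bar a(s)=\Big(\frac s\Lambda\Big)^{1-2\gamma},\qquad\nu=\frac{1-2\gamma}{2(1-\gamma)} .
\]
We shall see that, in this unit, perturbations grow at rate $\bar a^{1/\gamma}$ from an initial size $\ell^{\gamma-1/2}$. The threshold then comes from the identities
\begin{equation}\label{balance}
\ell^{\gamma-1/2}=\lambda^{\nu+o(1)},\qquad\int_0^{\tau\Lambda}\bar a^{1/\gamma}=\tau^{\frac{1-\gamma}\gamma}\nu|\log\lambda| .
\end{equation}

\noindent\textit{Step 1: a good event.}
By (\ref{G1}) and (\ref{Vbound}), every path satisfies $|v|\le C\lambda(T^{1-2\gamma}+L^3)\le C\ell^{-\gamma}$. Therefore
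\begin{equation}\label{apriori}
|\Delta_rY_t|\le C\ell^{-\gamma}\vartheta(r),\qquad|Y_t|\le C\Lambda^\gamma .
\end{equation}
Together with (\ref{modulus}) for $\zeta$, this gives $|\Delta_r\tX_t|\le L_r$ outside a negligible event. By Lemmata \ref{green} and \ref{trunc}, it is enough to prove the theorem with $\sup_{t\le T}|Y_t|$ in place of $\cE(T)$.

Let
\[
a^0(s)=2|c_1|\lambda\ell^\gamma\int_0^{\ell s}r^{-2\gamma}\psi(\Delta_r\zeta_{\ell s})\,dr .
\]
Replacing $\psi$ by $\bar\psi$ in this formula gives exactly $\bar a(s)$. Thus
\[
\int_0^s(a^0-\bar a)=2|c_1|\lambda\ell^{\gamma-1}\iint_{0<t'<t<\ell s}(t-t')^{-2\gamma}\big[\psi(\zeta_t-\zeta_{t'})-\bar\psi\big]dt'dt .
\]
The weight has total mass $O(\Lambda)$. By Lemma \ref{green},
\[
|E\zeta_t\zeta_{t'}|\le C|t-t'|^{2\gamma-1},\qquad\big|E\zeta_t^2-|F|_2^2\big|\le C(\lambda+t^{2\gamma-1}).
\]
Expand the second moment of the double integral. Suppose the four times are at distance at least $\sqrt T$ from each other and from zero. Then the two increments have covariance matrix $2|F|_2^2\,\mathrm{Id}+O(\lambda^c)$, so the expectation is $O(\lambda^c)$. The remaining quadruples have weight $O(\lambda^c)$.

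Hence the second moment is $O(\lambda^c)$, uniformly in $s\le\tau\Lambda$. The functions $a^0$ and $\bar a$ are bounded. Apply Chebyshev's inequality on a grid whose mesh is a small power of $\lambda$. For a smaller $c>0$, the event
\[
\mathcal G=\Big\{\sup_{s\le\tau\Lambda}\Big|\int_0^s(a^0-\bar a)\Big|\le\lambda^c\Big\}
\]
then satisfies $P(\mathcal G)\ge1-\lambda^c$. It is invariant under $b\mapsto-b$.

\medskip\noindent\textit{Step 2: the response equation.}
Let $\varepsilon=\varepsilon_\lambda\to0$ and $t_1\le T$. Suppose that
\begin{equation}\label{hyp}
b\in\mathcal G,\qquad|g|_2\le|\log\lambda|,\qquad|Y|\le\varepsilon\ \text{ and }\ |Y^g|\le\varepsilon\ \text{ on }[0,t_1].
\end{equation}
All the terms $o(1)$ below are uniform over such $b,g,t_1$. For $s\le t_1/\ell$ put
\[
u(s)=(\tX^g-\tX)_{\ell s},\qquad u_0(s)=(F_\lambda*g)(\ell s),\qquad f_\lambda(s)=\tfrac12\ell^{1-\gamma}F_\lambda(\ell s).
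\]
Note that $(u-u_0)(s)=(Y^g-Y)_{\ell s}$. By (\ref{Fas}) and Lemma \ref{green},
\[
0\le f_\lambda(s)\le C(s+1/\ell)^{\gamma-1},\qquad|\Delta_yf_\lambda|_1\le Cy^\gamma,\qquad f_\lambda(s)\to f(s):=\frac{s^{\gamma-1}}{\Gamma(\gamma)} .
\]
Equation (\ref{response}) becomes
\begin{equation}\label{resc}
u=u_0+f_\lambda*(au-\mathcal Mu),
\end{equation}
where
\[
a(s)=2\ell^\gamma\int_0^\infty p(\ell s,r)\,dr,\qquad\mathcal Mu(s)=2\ell^{1+\gamma}\int_0^sp(\ell s,\ell y)u(s-y)\,dy .
\]
We have $|\mathcal Mu|\le\kappa*|u|$ with $\kappa(y)=2\ell^{1+\gamma}\bar p(\ell y)$. Since $\int mL_r^2\,dr/r\le C\lambda L^2$, for every fixed $c_0>0$ we get
\begin{equation}\label{kappa}
|a|\le|\kappa|_1\le C,\qquad\int_0^\infty\kappa(y)e^{-c_0y}dy=O(\lambda L^2\ell^\gamma+\lambda\ell^{1-\gamma})=o(1).
\end{equation}
Here we used $\lambda\ell^{1-\gamma}=\beta^{-1}\Lambda^{2\gamma-1}$.

The terms $\tilde V_r'$, the range $r\le1$, and the terms $Q_r$ of (\ref{cusp}) for $r\ge1$ contribute $o(1)$ to $a$. What remains is nonnegative, because $c_1<0$. So $|a|=a+o(1)$. The paths entering $p$ differ from $\zeta$ by at most $\varepsilon+|F_\lambda*g|$. Also $\psi$ is Lipschitz, and
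\[
\int_0^{\tau\Lambda}|u_0|\le C\ell^{-1}T^{\gamma+1/2}|g|_2=o(1).
\]
It follows that $\int_I|a-a^0|=o(1)$, uniformly over intervals $I\subset[0,t_1/\ell]$ of length at most one. Since $b\in\mathcal G$, approximation by step functions gives
\begin{equation}\label{weak}
\sup_{s\le t_1/\ell}\ \sup_{\phi\in\mathcal K}\Big|\int_0^s\phi(y)(a-\bar a)(s-y)\,dy\Big|=o(1)
\end{equation}
for every relatively compact set $\mathcal K\subset L^1(\R_+)$.

\medskip\noindent\textit{Step 3: stability for $\tau<1$.}
Assume (\ref{hyp}). Let $\cP w=f_\lambda*(|a|w+\kappa*w)$, so that $|u-u_0|\le\cP|u|$. Fix a small $\alpha>0$ and let $\bar w(s)=\exp\int_0^s(\bar a^{1/\gamma}+\alpha)$. The functions $f(y)\one_{y\le s}\bar w(s-y)/\bar w(s)$ form a relatively compact set in $L^1$. Moreover $\bar a$ has oscillation $o(1)$ on intervals of bounded length. By (\ref{kappa}) and (\ref{weak}),
\[
\frac{\cP\bar w(s)}{\bar w(s)}\le\frac{\bar a(s)}{(\bar a(s)^{1/\gamma}+\alpha)^\gamma}+o(1)\le1-c_\alpha .
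\]
Fix $k_0\ge1/\gamma$. Iterating $|u-u_0|\le\cP|u_0|+\cP|u-u_0|$, we obtain
\[
|u-u_0|\le\sum_{k=1}^{k_0-1}\cP^k|u_0|+c_\alpha^{-1}\,\bar w\,\sup\cP^{k_0}|u_0| .
\]
By (\ref{kappa}) and Young's inequality,
\[
\cP^k|u_0|\le C_k\,\ell^{\gamma-1/2}\,|f_\lambda^{*(k+1)}|_{L^2(0,\tau\Lambda)}\,|g|_2 .
\]
For $k=k_0$ this is at most $\lambda^{\nu+o(1)}$. For $1\le k<k_0$ it is at most $\lambda^c$, because on $(0,\tau\Lambda)$ we have $|f_\lambda|_1\le C\Lambda^\gamma$ and
\[
|f_\lambda*f_\lambda|_2\le|f_\lambda|_{4/3}^2\le\ell^{(1/2-2\gamma)_++o(1)}.
\]
Since $\tau<1$, (\ref{balance}) shows that for $\alpha$ small enough
\begin{equation}\label{stable}
\sup_{t\le t_1}|Y_t^g-Y_t|\le\lambda^c .
\end{equation}

Take $\varepsilon=1/|\log\lambda|$. For integers $k\le T$ let
\[
\mathcal B_k=\mathcal G\cap\Big\{\sup_{t\le k}|Y_t|\le\varepsilon,\ Y_k\ge\varepsilon/2\Big\}.
\]
Since $Y$ is odd in $b$, (\ref{stable}) shows that no shift with $|g|_2\le|\log\lambda|$ takes a point of $\mathcal B_k$ into $-\mathcal B_k$. By (\ref{conc}), $P(\mathcal B_k)\le e^{-|\log\lambda|^2/8}$.

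If $b\in\mathcal G$ and $|Y|$ first reaches $\varepsilon$ at time $t$, then $b\in\pm\mathcal B_{\lfloor t\rfloor}$ by (\ref{apriori}). Hence $P(\sup_{t\le T}|Y_t|>\varepsilon)\le2\lambda^c$. As $|Y|\le C\Lambda^\gamma$ always, all moments of $\sup|Y|$ tend to zero.

\medskip\noindent\textit{Step 4: instability for $\tau>1$.}
Suppose that $\sup_{t\le T}|Y_t|\to0$ in probability along some sequence. Choose $\varepsilon\to0$ such that $\mathcal B=\mathcal G\cap\{\sup_{t\le T}|Y_t|\le\varepsilon\}$ has probability tending to one.

Fix a small $\alpha>0$ and let $s_0=\alpha\Lambda$. Let $U_0$ be zero up to time $\ell s_0-1$, equal to $T^{\gamma-1/2}$ after time $\ell s_0$, and linear in between. Put $g=\dot U_0+K_\lambda*\dot U_0$. Then $F_\lambda*g=U_0$, and $|g|_{L^2(0,T)}\le C$ because $K_\lambda\le Cr^{-\gamma}$. By the Cameron--Martin formula $P(b^g\in\mathcal B)\to1$. So some path satisfies (\ref{hyp}) with $t_1=T$.

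For this path divide $u$ and $u_0$ by $T^{\gamma-1/2}$, keeping the notation. Then $u_0=1$ on $[s_0,\tau\Lambda]$, and (\ref{hyp}) gives
\begin{equation}\label{toosmall}
|u(\tau\Lambda)|\le1+2\varepsilon T^{1/2-\gamma}\le\lambda^{-\nu+o(1)}.
\end{equation}
We show that $u$ grows faster than this allows.

The function $u$ vanishes before $s_0-1/\ell$. By (\ref{resc}), $u=u_0+o(1)$ up to time $s_0$. For $c_0>0$ define
\[
u^\sharp(s)=\sup_{y\le s}e^{c_0(s-y)}|u(y)|,\qquad Iw(s)=\int_{s_0}^sf(s-y)w(y)\,dy .
\]
By (\ref{resc}) and the bound on $|\Delta_yf_\lambda|_1$, $u$ is $\gamma$-H\"older on $[s_0,s]$ with constant $Cu^\sharp(s)$. So the functions $f(y)\one_{y\le s-s_0}u(s-y)/u^\sharp(s)$ lie in a fixed compact subset of $L^1$. From (\ref{resc}), (\ref{kappa}) and (\ref{weak}) we obtain, for each fixed $c_0$,
\begin{equation}\label{averaged}
u=1+I(\bar au)+o(1)\,u^\sharp\qquad\text{on }[s_0,\tau\Lambda].
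\end{equation}

We claim that $u^\sharp\le C_0u$ on this interval, for suitable $c_0$ and $C_0\ge2$. This holds at $s_0$. Suppose that it holds on $[s_0,s_1]$. There $u>0$ and
\begin{equation}\label{positive}
u=(1+o(1))\big(1+I(\bar au)\big).
\end{equation}
Since $\bar a$ is bounded above and below, $u\asymp1+Iu$. For small $\lambda$ the constants here do not depend on $c_0$ or $C_0$. Iterating,
\[
u\asymp z:=\sum_{k<k_0}I^k1+I^{k_0}u .
\]
The kernel of $I^{k_0}$ is a multiple of $y^{k_0\gamma-1}$, and $k_0\gamma\ge1$. So $z$ is nondecreasing. For a large constant $B$ it follows that
\[
z(s+B)\ge I^{k_0}u(s+B)\ge cB^{k_0\gamma}z(s)\ge2z(s).
\]
Thus $|u(y)|\le C_12^{-(s-y)/B}u(s)$ for $y\le s$ and $s\in[s_0,s_1]$, where $B$ and $C_1\ge1$ do not depend on $c_0$ or $C_0$. Choose $c_0=B^{-1}\log2$ and $C_0=2C_1$. Then $u^\sharp\le\frac12C_0u$ on $[s_0,s_1]$, and the claim follows by continuity. In particular (\ref{positive}) holds on all of $[s_0,\tau\Lambda]$.

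Let $\underline w(s)=\exp\big((1-\alpha)\int_{s_0}^s\bar a^{1/\gamma}\big)$. Since $\bar a$ is increasing, for $s\ge s_0+B'$ we have
\[
\frac{I(\bar a\underline w)(s)}{\underline w(s)}\ge\int_0^{B'}f(y)\,\bar a(s-y)\,e^{-(1-\alpha)\bar a(s)^{1/\gamma}y}dy .
\]
As $\lambda\to0$ and then $B'\to\infty$, the right hand side tends to $(1-\alpha)^{-\gamma}>1$, uniformly in $s$. Fix $B'$ so that it is at least $1+c_\alpha$. Fix $c'>0$ so that $u>c'\underline w$ on $[s_0,s_0+B']$. At a first later time with $u=c'\underline w$, (\ref{positive}) would give $u\ge(1-o(1))(1+c_\alpha)c'\underline w$, which is impossible.

Therefore, by (\ref{balance}),
\[
\log u(\tau\Lambda)\ge(1-\alpha)\big(\tau^{\frac{1-\gamma}\gamma}-\alpha^{\frac{1-\gamma}\gamma}\big)\nu|\log\lambda|-O(1).
\]
For $\tau>1$ and $\alpha$ small this contradicts (\ref{toosmall}). Theorem \ref{sub} is proved.\qed

\appendix
\section{Elimination of the field}\label{app}

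For fixed $t$ and $z$, (\ref{system}) gives
\[
\langle\varphi_z^{(\lambda)},h_t\rangle=-\int_0^tG_{t-s}(z-X_s)\,dX_s .
\]
Apply It\^o's formula to $s\mapsto H_{t-s}(z-X_s)$ on $[0,t']$ and let $t'\uparrow t$, which is allowed by Lemma \ref{kernel}. With $H_0(z)=\lambda^{-1}\int_0^z\psi$, we get
\[
\langle\varphi_z^{(\lambda)},h_t\rangle=H_0(z-X_t)-H_t(z)+\int_0^t\big(\partial_rH_r-\tfrac12G_r'\big)(z-X_{t-r})\,dr .
\]
Both sides are continuous in $z$, so we may put $z=X_t$. By Fubini's theorem, almost surely,
\begin{equation}\label{reduced}
dX_t=db_t+\Big[-H_t(X_t)+\int_0^t\big(\partial_rH_r-\tfrac12G_r'\big)(\Delta_rX_t)\,dr\Big]dt .
\end{equation}
By Lemma \ref{kernel} the drift is bounded by $C\lambda^{-2}(1+t)$ and is Lipschitz in the uniform norm. Hence (\ref{reduced}) has a unique solution for every continuous $b$, and $\sup_{t\le T}|X_t-b_t|\le C\lambda^{-2}T^2$.

Finally, $\Delta_rX_t=X_t$ for $r\ge t$, so
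\[
-H_t(X_t)=\int_t^\infty(\partial_rH_r)(\Delta_rX_t)\,dr,\qquad
\int_0^\infty\dot K_\lambda(r)\Delta_rX_t\,dr=-\frac d{dt}(K_\lambda*X)(t).
\]
Thus (\ref{reduced}) is equivalent to $X+K_\lambda*X=b+\int_0^\cdot\cN_s(X)\,ds$. Solving the linear part gives (\ref{closed}).

\end{document}
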